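# Matching inner and outer bounds for hierarchical cognitive interference networks: the complete degrees-of-freedom region

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cognitive interference network, some transmitters know the messages of other users in advance. The two-user Gaussian channel is understood to within a constant gap, but for larger networks only sum rates and special cases have been characterized. This paper determines the capacity region to within $o(\log P)$, that is, the degrees-of-freedom (DoF) region, of every Gaussian network with hierarchical message knowledge. The numbers of users, antennas and cognition layers are arbitrary. The channel is constant, and the result holds for all values of the cross gains and almost all values of the intended gains. The region is a polytope determined by the dimensions of aligned subspaces. The outer bound rests on an entropy inequality for nested message sets, and the inner bound combines interference alignment with modulo precoding. For the $K$-user cognitive channel with cumulative message sharing and single antennas, we obtain the whole region in closed form. Two examples show that the usual sum-rate bounds and the usual time sharing of full-rate streams both fall short in general.

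## I. Introduction

Radios that share a band can do better if they cooperate, and information theory should say by how much. The basic model for this question is the cognitive interference channel of Devroye, Mitran and Tarokh [1], in which a secondary transmitter knows the primary message before transmission starts.

For two users, capacity is known under very weak interference [3], [4] and very strong interference [5]. Rini, Tuninetti and Devroye [2] unified the inner bounds, gave an outer bound free of auxiliary random variables, and solved the semi-deterministic channel. The same authors approximated the Gaussian capacity region to within a constant gap [6]. An exact general solution must overcome the difficulties of the broadcast channel, where Marton's region is now known to be suboptimal [7].

The two-user model is presented in [2] as a first step toward the limits of a collaborating network, and much less is known about such networks. Nagananda and Murthy [8] introduced three-user models, including *cumulative message sharing*, in which each transmitter knows the messages of all earlier users. For this model Maamari, Tuninetti and Devroye [9] extended the outer bound of [2] to $K$ users. They found the sum capacity of the three-user linear deterministic channel and the approximate sum capacity of the symmetric Gaussian channel. A survey appears in [10].

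In terms of DoF, the two-user multi-antenna region was found by Huang and Jafar [11]. Sum DoF results for various patterns of message sharing appear in [12]–[14]. To our knowledge, the DoF *region* under cumulative sharing has been open for general $K$, even with single antennas.

We settle this problem for a larger class of networks. We do not determine capacity at finite signal-to-noise ratio, and the exact two-user problem of [2] remains open here.

### A. Main contributions

- Section IV gives an outer bound for every hierarchical network and every channel matrix.
- Section V gives an inner bound that meets it whenever the intended gains are generic.
- Section VI states the resulting DoF region and compares it with earlier bounds.
- Section VII evaluates the region for the standard $K$-user cognitive models.
- Section VIII gives two examples that show why new bounds and new schemes are needed.

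## II. Channel model, notation and definitions

A network has $K$ users and $M$ transmit antennas. The messages $W_1,\dots,W_K$ are independent and uniform. Message $W_k$ is known at a nonempty set $T_k\subseteq\{1,\dots,M\}$ of antennas, so the sequence sent from antenna $a$ is a function of $\{W_k:a\in T_k\}$. Receiver $j$ has $N_j$ antennas, wants $W_j$, and observes
$$Y_j=H_jX+Z_j,\qquad H_j\in\mathbb C^{N_j\times M},\quad Z_j\sim\mathcal{CN}(0,I).$$
The matrices $H=(H_j)$ are constant and known everywhere. The noise is independent over time, and the total average power is at most $P$. Logarithms are natural.

Let $\mathcal C(P)$ be the capacity region. The DoF region $\mathcal D(H)$ is the closure of the set of $d\ge0$ for which there are $R(P)\in\mathcal C(P)$ with $\liminf_{P\to\infty}R_k(P)/\log P\ge d_k$ for all $k$.

The network is **hierarchical** if any two of the sets $T_k$ are nested or disjoint. The following are examples.

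- *Cumulative message sharing.* The set $T_k$ consists of the antennas of transmitters $k,\dots,K$. For $K=2$ this is the model of [2], with the user labels exchanged.
- *Primary message sharing.* The set $T_1$ contains all antennas, and $T_2,\dots,T_K$ are disjoint.
- *Several primary systems*, each with its own layers of cognitive users.

Write $i\preceq k$ if $T_i\subsetneq T_k$, or if $T_i=T_k$ and $i\ge k$. This order makes the users a forest, in which incomparable users have disjoint antenna sets. We use the following notation.

- $U(k)=\{i:i\preceq k\}$ is the subtree of $k$, $A(k)=\{i:i\succ k\}$ is its set of ancestors, and $\mathrm{ch}(k)$ is its set of children.
- $F(j)$ is the set of maximal elements of $\{k:j\notin U(k)\}$. The subtrees $U(k)$, $k\in F(j)$, partition the users outside $A(j)\cup\{j\}$.
- $E_k\subseteq\mathbb C^M$ is the space of vectors supported on $T_k$, and $M_k=|T_k|$.
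- $d(J)=\sum_{j\in J}d_j$.

The signal $X_{T_k}$ depends only on $W_{U(k)}$ and $W_{A(k)}$. Antennas outside $T_k$ know no message of $U(k)$.

**Definition II.1.** An *aligned configuration* consists of subspaces $V_k\subseteq E_k$ and $Q_j\subseteq\mathbb C^{N_j}$ such that
$$V_i\subseteq V_k\quad\text{if } i\preceq k,\qquad\qquad H_jV_k\subseteq Q_j\quad\text{if } j\notin U(k).\tag{1}$$
Put
$$p_k=\dim V_k,\qquad r_k=p_k-\sum_{i\in\mathrm{ch}(k)}p_i,\qquad q_j=\dim Q_j.$$
Let $\Pi(H)$ be the convex hull of the finitely many vectors $(r,q)$ that arise. Define the polytope
$$\mathcal D^*(H)=\big\{d\ge0:\ \text{for some }(r,q)\in\Pi(H),\ \ d_k\le\min\{r_k,\,N_k-q_k\}\text{ for all }k\big\}.\tag{2}$$

Here $r_k$ counts the transmit dimensions left to user $k$ by its descendants, and $q_k$ counts the dimensions lost to interference at its receiver. Condition (1) ignores interference from ancestors, because their messages are known at $T_k$.

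**Definition II.2.** The *intended gains* are the entries of $H_k$ in the columns $T_k$, for all $k$. The remaining entries are the *cross gains*. We call $H$ *generic* if the intended gains are algebraically independent over the field generated by the cross gains. We call it *fully generic* if all gains are algebraically independent over $\mathbb Q$.

For any fixed cross gains, Lebesgue-almost every choice of intended gains is generic. Missing and rank-deficient cross links are therefore allowed.

## III. Existing results

The following bound extends [2, Thm. IV.1] to $K$ users. We quote it for comparison only.

**Theorem III.1 (Genie-aided outer bound, [9, Thm. 2]).** Under cumulative message sharing, let $X_j$ be the input of transmitter $j$. For every achievable rate tuple there is an input distribution such that, for all $i$,
$$\sum_{j=i}^KR_j\le\sum_{j=i}^KI(Y_j;X_j,\dots,X_K\mid X_1,\dots,X_{j-1},Y_i,\dots,Y_{j-1}).$$

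For fully generic gains, arguments of this type (see also [14]) give the *sum bounds*
$$d(U(k))+d(J)\le\max\Big\{M_k,\ \sum_{j\in J}N_j\Big\},\qquad J\cap U(k)=\emptyset.\tag{3}$$
In networks without cognition, stronger bounds have been obtained from subspace alignment chains and genie chains [15]–[17].

Our converse uses one published result.

**Theorem III.2 (I-MMSE relation, [21]).** Let $V^n$ be a sequence of random vectors in $\mathbb C^m$ with finite second moments, and let $S$ be side information. Let $\Sigma\succ0$, and let $G^n$ be independent standard complex Gaussian noise. Put
$$f(s)=\tfrac1nI\big(V^n;\sqrt s\,V^n+\Sigma^{1/2}G^n\mid S\big).$$
Then $f'(s)=\operatorname{tr}(\Sigma^{-1}\mathsf E(s))$. Here $\mathsf E(s)$ is the error covariance of the conditional-mean estimate of one letter from $S$ and the whole observation, averaged over the $n$ letters.

Using the rescaled observation as an estimate gives $s\,\mathsf E(s)\preceq\Sigma$. Hence $0\le f(s')-f(s)\le m\log(s'/s)$ for $s'\ge s$. Also, $f$ decreases as $\Sigma$ increases. It follows that **replacing $(s,\Sigma)$ by another fixed pair changes $f$ by at most a constant**, independent of $n$ and of the distribution.

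## IV. A new outer bound

**Theorem IV.1 (Outer bound).** For every hierarchical network and every $H$, we have $\mathcal D(H)\subseteq\mathcal D^*(H)$.

For a code of length $n$, define
$$a_k=\tfrac1nI\big(X_{T_k}^n;X_{T_k}^n+G^n\mid W_{A(k)}\big),\qquad b_j=\tfrac1nI\big(X^n;Y_j^n\mid W_j,W_{A(j)}\big).$$
The next lemma says that no code gives a better tradeoff among these quantities than aligned configurations do.

**Lemma IV.2 (Entropy inequality for nested messages).** Let $\alpha\in\mathbb R^K$, $\beta\in\mathbb R_+^K$ and $\varepsilon>0$. Let $\kappa$ be the maximum of $\alpha\cdot p-\beta\cdot q$ over aligned configurations. There is a constant $c$, independent of $n$ and of $P\ge1$, such that every code satisfies
$$\alpha\cdot a-\beta\cdot b\le(\kappa+\varepsilon)\log P+c.\tag{4}$$

*Proof.* The zero configuration shows that $\kappa\ge0$.

Let $\mathcal K$ be the convex cone of tuples $\Sigma=(\Sigma_k)$ of positive semidefinite matrices such that $\Sigma_k$ is supported on $T_k$ and
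$$\Sigma_k\succeq\sum_{i\in\mathrm{ch}(k)}\Sigma_i.$$
Let $\mathcal K_1$ be the subset on which $\Sigma_k\succeq I$ on $E_k$ for every $k$. It contains the tuple of identity matrices. Determinants, inverses and eigenvalues of $\Sigma_k$ are taken on $E_k$. Put
$$L_j(\Sigma)=\sum_{k\in F(j)}H_j\Sigma_kH_j^*,\qquad S_j=I+L_j(\Sigma),\qquad|\Sigma|=\sum_k\operatorname{tr}\Sigma_k,$$
$$\Phi(\Sigma)=\sum_k\alpha_k\log\det\Sigma_k-\sum_j\beta_j\log\det S_j.$$

*Step 1: a bound on determinants.* We show that, for some constant $c_0$,
$$\Phi(\Sigma)\le\kappa\log|\Sigma|+c_0\qquad\text{for all }\Sigma\in\mathcal K_1.\tag{5}$$

For $\tau\ge1$, let $V_k(\tau)$ and $Q_j(\tau)$ be spanned by the eigenvectors of $\Sigma_k$ and $S_j$ with eigenvalue above $\tau$. Let $p(\tau)$ and $q(\tau)$ be their dimensions. All eigenvalues are at least one, so
$$\Phi(\Sigma)=\int_1^\infty\big(\alpha\cdot p(\tau)-\beta\cdot q(\tau)\big)\frac{d\tau}\tau.\tag{6}$$

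Fix $\omega>1$, and call $\tau$ *good* if no $\Sigma_k$ or $S_j$ has an eigenvalue in $[\tau/\omega,\tau\omega]$. Let $\pi$ denote orthogonal projection. If $j\notin U(k)$, then $H_j\Sigma_kH_j^*\preceq S_j$. For good $\tau$ we have $\Sigma_k\succeq\tau\omega\,\pi_{V_k}$, and therefore
$$\tau\omega\,\|(I-\pi_{Q_j})H_j\pi_{V_k}\|^2\le\|(I-\pi_{Q_j})S_j(I-\pi_{Q_j})\|\le\tau/\omega.$$
The same argument applies to $\Sigma_i\preceq\Sigma_k$. Thus
$$\|(I-\pi_{Q_j})H_j\pi_{V_k}\|\le\frac1\omega\quad(j\notin U(k)),\qquad\|(I-\pi_{V_k})\pi_{V_i}\|\le\frac1\omega\quad(i\preceq k).\tag{7}$$

Consider a dimension vector $(p,q)$ that belongs to no aligned configuration. The largest of the norms in (7) is then a positive continuous function on a compact product of Grassmannians, so it has a positive minimum. Choose $1/\omega$ below all these finitely many minima.

With this choice, for good $\tau$ the vector $(p(\tau),q(\tau))$ belongs to an aligned configuration, and the integrand in (6) is at most $\kappa$. The other values of $\tau$ have $d\tau/\tau$-measure at most $2\log\omega\sum_k(M_k+N_k)$, and the integrand is bounded. For $\tau\ge|\Sigma|$ the integrand is nonpositive. This proves (5).

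*Step 2: choice of test noise.* By (5), the function $\Phi(\Sigma)-(\kappa+\varepsilon)\log|\Sigma|$ attains its maximum on $\mathcal K_1$. From now on $\Sigma$ denotes a maximizer, and $S_j=I+L_j(\Sigma)$. These matrices depend on neither the code nor $P$.

For $\Delta\in\mathcal K$ and $u\ge0$, the tuple $\Sigma+u\Delta$ lies in $\mathcal K_1$. Differentiate at $u=0$. If also $\Delta_k\preceq\Sigma_k$ for all $k$, we obtain
$$\sum_k\alpha_k\operatorname{tr}(\Sigma_k^{-1}\Delta_k)-\sum_j\beta_j\operatorname{tr}\big(S_j^{-1}L_j(\Delta)\big)\le(\kappa+\varepsilon)\frac{|\Delta|}{|\Sigma|}\le\kappa+\varepsilon.\tag{8}$$

*Step 3: estimation errors.* With independent noises, define
$$O_k=\sqrt s\,X^n_{T_k}+\Sigma_k^{1/2}G_k^n,\qquad O_j'=\sqrt s\,H_jX^n+S_j^{1/2}G_j'^n,$$
$$a_k(s)=\tfrac1nI(X_{T_k}^n;O_k\mid W_{A(k)}),\qquad b_j(s)=\tfrac1nI(H_jX^n;O_j'\mid W_j,W_{A(j)}).$$
Let $\Delta_k/s$ and $\Lambda_j/s$ be the corresponding averaged error covariances. By Theorem III.2,
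$$s\,a_k'(s)=\operatorname{tr}(\Sigma_k^{-1}\Delta_k),\qquad s\,b_j'(s)=\operatorname{tr}(S_j^{-1}\Lambda_j),\qquad\Delta_k\preceq\Sigma_k.$$
We claim that
$$\Delta\in\mathcal K,\qquad\Lambda_j\succeq L_j(\Delta).\tag{9}$$

Let $F$ be a set of pairwise incomparable users. Give a genie all messages outside $\bigcup_{i\in F}U(i)$, together with the observations $O_i$, $i\in F$. Given these messages, the antennas outside $\bigcup_{i\in F}T_i$ are known. The pairs $(X^n_{T_i},O_i)$, $i\in F$, are then independent, and the law of each depends only on $W_{A(i)}$. Hence the genie's averaged error covariance for $X$ is exactly $\sum_{i\in F}\Delta_i/s$.

Take $F=\mathrm{ch}(k)$. The genie knows $W_{A(k)}$. It can simulate $O_k$ by combining its observations with the known antennas and adding independent noise of covariance $\Sigma_k-\sum_{i\in F}\Sigma_i\succeq0$. More information cannot increase the error covariance, so $\Delta_k\succeq\sum_{i\in\mathrm{ch}(k)}\Delta_i$.

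Now take $F=F(j)$. The genie knows $W_j$ and $W_{A(j)}$. It can simulate $O_j'$ by applying $H_j$ to the combined observation and adding noise of covariance $I$. Hence $\Lambda_j\succeq L_j(\Delta)$, which completes (9).

Since $\beta\ge0$, (8) and (9) give
$$\alpha\cdot a'(s)-\beta\cdot b'(s)\le(\kappa+\varepsilon)/s.$$
Integrate from $s=1/P$ to $s=1$. The power constraint bounds $a_k(1/P)$ and $b_j(1/P)$ by constants. By the observation after Theorem III.2, $a_k(1)$ and $b_j(1)$ differ from $a_k$ and $b_j$ by at most constants. This proves (4). ∎

*Proof of Theorem IV.1.* Below, $O(1)$ is uniform in $n$ and $P$, and we omit the terms from Fano's inequality that vanish as $n\to\infty$. First,
$$R_j\le\tfrac1nI(W_j;Y_j^n\mid W_{A(j)})\le N_j\log(1+\|H_j\|^2P)-b_j.\tag{10}$$

Next, give receiver $k$ all messages outside $U(k)$. Its output is then a degraded version of $\tilde X=\sqrt{s_0}\,X^n_{T_k}+G^n$, where $s_0=1+\|H_k\|^2$. Therefore
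$$nR_k\le I(W_k;\tilde X\mid W_{A(k)})=I(X^n_{T_k};\tilde X\mid W_{A(k)})-I(X^n_{T_k};\tilde X\mid W_k,W_{A(k)}).$$
Given $W_k$ and $W_{A(k)}$, the signals $X^n_{T_i}$, $i\in\mathrm{ch}(k)$, are independent, and the rest of $X^n_{T_k}$ is known. The last term thus splits into a sum over the children, and
$$R_k\le a_k-\sum_{i\in\mathrm{ch}(k)}a_i+O(1).\tag{11}$$

Take $\mu,\beta\in\mathbb R_+^K$. Set $\alpha_k=\mu_k-\mu_{\mathrm{parent}(k)}$, with $\alpha_k=\mu_k$ at a root, so that $\alpha\cdot p=\mu\cdot r$. Weight (11) by $\mu$ and (10) by $\beta$, add them, and apply Lemma IV.2. Dividing by $\log P$ and letting $P\to\infty$ and then $\varepsilon\to0$, we find that every $d\in\mathcal D(H)$ satisfies
$$\mu\cdot d+\beta\cdot d\le\max_{(r,q)\in\Pi(H)}\big(\mu\cdot r+\beta\cdot(N-q)\big).$$
By the separating hyperplane theorem, $(d,d)$ is dominated coordinatewise by $(r,N-q)$ for some $(r,q)\in\Pi(H)$. This is (2). ∎

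**Remark IV.3.** Subspace criteria of this kind go back to the finiteness theorem for Brascamp–Lieb inequalities [18]. Anantharam, Jog and Nair [19] proved an entropic version for independent vectors, and Chindris and Derksen [20] related it to quiver representations. Lemma IV.2 extends this idea to the dependent signals created by cognition. It allows nested conditioning and coefficients $\alpha_k$ of either sign, both of which are needed for (11).

## V. A new inner bound

**Theorem V.1 (Inner bound).** If the network is hierarchical and $H$ is generic, then $\mathcal D^*(H)\subseteq\mathcal D(H)$.

The scheme builds on three known ideas.

- **Alignment.** Symbols are integer combinations of monomials in the interference coefficients, as in [12], [22].
- **Stacking.** Many finite constellations are combined into one channel use, in the spirit of the self-similar inputs of [23]. We use independent random multipliers.
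- **Precoding.** Interference from ancestors is removed by a modulo operation of Tomlinson–Harashima type [24]. The required covering comes from Ruzsa's argument [25].

Cognition adds a difficulty. The gains that carry $W_k$ to its receiver also carry the interference from the descendants of $k$, so the desired coefficients are not obviously independent of the aligned ones. We resolve this by using only vertices of $\Pi(H)$.

### A. Beams

Take an aligned configuration whose vector $(r,q)$ is a vertex of $\Pi(H)$. Every subspace has a unique basis in reduced echelon form. Let the columns of $C_j$ be this basis of $Q_j$. Let the columns of $B_k$, the *beams* of user $k$, be $r_k$ vectors from the echelon basis of $V_k$ that span a complement of $\bigoplus_{i\in\mathrm{ch}(k)}V_i$ in $V_k$.

By (1), for each beam $b$ of user $k$ and each $j\notin U(k)$,
$$H_jb=C_j\gamma_{j,b}\tag{12}$$
for a unique vector $\gamma_{j,b}$. Let $\mathbb K$ be the field generated by the entries of all $B_k$, $C_j$ and $\gamma_{j,b}$.

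**Lemma V.2.** If $H$ is generic, then for each $k$ the entries of $H_kB_k$ are algebraically independent over $\mathbb K$.

The proof is in Appendix A.

Averages of finitely many vertices, with repetition allowed, are dense in $\Pi(H)$. So fix vertex configurations indexed by $t=1,\dots,L$, with average $(\bar r,\bar q)$. It suffices to achieve
$$d_k=\min\{\bar r_k,\,N_k-\bar q_k\}.$$
The number $Ld_k$ is an integer. User $k$ keeps $Ld_k$ of its $L\bar r_k$ beams, and $B_{k,t}$ now denotes those kept in configuration $t$.

Define the matrices $\Psi_{k,t}=[\,C_{k,t}\ \ H_kB_{k,t}\,]$. For each $k$ they have at most $LN_k$ columns in total. Append dummy columns to $\Psi_{k,1}$ until the total is exactly $LN_k$. Choose the dummy entries algebraically independent over all numbers introduced so far.

### B. Signal alphabets

Fix $\varepsilon>0$. For each $t$, consider the additive group generated by the monomials of degree at most $\ell$ in the entries of the vectors $\gamma_{j,b}$, including the monomial $1$. This is a free abelian subgroup of $\mathbb K_t$, and its rank is at least one and grows at most polynomially in $\ell$.

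Hence two consecutive values of $\ell$ give groups $\Gamma_t\subseteq\Gamma_t'$ whose ranks satisfy $\rho_t'\le(1+\varepsilon)\rho_t$. Multiplication by any entry of any $\gamma_{j,b}$ maps $\Gamma_t$ into $\Gamma_t'$. Fix integer bases of both groups. The *height* of an element of $\Gamma_t'$ is its largest coordinate in absolute value.

For a large number $D$, let $m_t=\lceil D^{1/\rho_t}\rceil$. Let $\mathcal U_t$ consist of the elements of $\Gamma_t$ with coordinates in $\{0,\dots,m_t-1\}$. It is a set of representatives of $\Gamma_t/m_t\Gamma_t$, and $|\mathcal U_t|\ge D$.

There is a constant $C$, independent of $D$, such that every expression
$$x-x'+x''+\sum_b(\gamma_{j,b})_i\,x_b,\qquad x,x',x'',x_b\in\mathcal U_t,\tag{13}$$
has height at most $Cm_t$. Here $j$ and $i$ are fixed, and $b$ ranges over the beams to which (12) applies at receiver $j$. Fix $D$ so large that, for every $t$, at most $D^{1+2\varepsilon}$ elements of $\Gamma_t'$ have height at most $2Cm_t$.

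The remaining parameter is an integer $g\to\infty$. Put $\Theta^2=D^{(1+3\varepsilon)gL}$. Consider arrays $z=(z_{\nu,t})$, with $1\le\nu\le g$ and $1\le t\le L$, in which $z_{\nu,t}$ has one entry in $\Gamma_t'$ for each column of $\Psi_{k,t}$. Define
$$\psi_k(z)=\Theta\sum_{\nu,t}\lambda_{\nu,t}\,\Psi_{k,t}\,z_{\nu,t}\ \in\ \mathbb C^{N_k}.$$

**Lemma V.3 (Separation).** For all large $g$ there are multipliers with $|\lambda_{\nu,t}|\le1$ and the following property. For every $k$, and every nonzero array $z$ whose entries in configuration $t$ have height at most $2Cm_t$, we have $\|\psi_k(z)\|>g$.

The proof is in Appendix B. Fix such multipliers. User $k$ will send
$$x_k=\Theta\sum_{\nu,t}\lambda_{\nu,t}\sum_{b\in B_{k,t}}u_{\nu,t,b}\,b,\qquad u_{\nu,t,b}\in\mathcal U_t,\tag{14}$$
and the channel input is $X=\sum_kx_k$.

### C. Covering

Let $\mathcal B_k$ be the image under $\psi_k$ of the arrays with entries in the sets $\mathcal U_t$. By Lemma V.3, its points are more than $g$ apart, and $|\mathcal B_k|\ge D^{gLN_k}$. There is a constant $c_1$, independent of $g$, such that the points of $\mathcal B_k$, all partial sums of the $x_i$, and their images under $H_k$ have norm at most $c_1g\Theta$.

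Let $\mathbb B$ be the unit ball of $\mathbb C^{N_k}$. Choose a maximal set $\mathcal T_k\subseteq c_1g\Theta\,\mathbb B$ for which the sets $\tau+\mathcal B_k+\mathbb B$, $\tau\in\mathcal T_k$, are pairwise disjoint. Comparing volumes gives $|\mathcal T_k||\mathcal B_k|\le(2c_1g\Theta+1)^{2N_k}$. Hence
$$\log|\mathcal T_k|\le3\varepsilon gLN_k\log D+O(\log g).\tag{15}$$
By maximality, every $y\in c_1g\Theta\,\mathbb B$ can be written as
$$y=\tau+\psi_k(z-z')+e,\qquad\tau\in\mathcal T_k,\quad\|e\|\le2,\tag{16}$$
where $z$ and $z'$ have entries in the sets $\mathcal U_t$. Fix one such representation for each $y$.

### D. Encoding

The data symbol $v_k$ of user $k$ has one entry in $\Gamma_t/m_t\Gamma_t$ for each triple $(\nu,t,b)$ with $b\in B_{k,t}$. Its alphabet $\mathcal G_k$ has at least $D^{gLd_k}$ elements.

Encoding proceeds from the roots downward. User $k$ computes the interference of its ancestors,
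$$y=H_k\sum_{i\in A(k)}x_i,$$
and represents it as in (16). Let $\phi$ be the part of $z-z'$ that multiplies the columns $H_kb$. User $k$ chooses its entries $u_{\nu,t,b}\in\mathcal U_t$ so that
$$u+\phi\equiv v_k\pmod{m_t\Gamma_t},\tag{17}$$
and sends (14).

The vector $x_k$ is supported on $T_k$ and depends only on $v_k$ and $v_{A(k)}$. Every antenna of $T_k$ knows the corresponding messages, so the encoder is admissible.

### E. Decoding

By (12), (14) and (16),
$$Y_k=\tau+\psi_k(w)+e+Z_k,$$
where every entry of $w$ has the form (13). The entries of $w$ that multiply the columns $H_kb$ equal $u+\phi$. By (17), they determine $v_k$.

Given $\tau$, Lemma V.3 shows that nearest-neighbor decoding recovers $w$ whenever $\|Z_k\|<g/2-2$. The probability of this event tends to one. For independent uniform symbols $v_1,\dots,v_K$, Fano's inequality and (15) give
$$I(v_k;Y_k)\ge I(v_k;Y_k,\tau)-\log|\mathcal T_k|\ge(d_k-3\varepsilon N_k)\,gL\log D-o(g).$$

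Applying the encoder at each channel use creates a memoryless interference channel with inputs $v_1,\dots,v_K$. Independent random codes, with interference treated as noise, achieve the rates $I(v_k;Y_k)$ simultaneously.

The power is at most $P_g=(c_1g\Theta)^2$, and
$$\log P_g=(1+3\varepsilon)\,gL\log D+O(\log g).$$
Since $\log P_{g+1}/\log P_g\to1$, the scheme achieves $(d_k-3\varepsilon N_k)^+/(1+3\varepsilon)$ DoF for every user as $P\to\infty$. Letting $\varepsilon\to0$ proves Theorem V.1. ∎

## VI. The DoF region and comparison with existing bounds

Theorems IV.1 and V.1 give the main result.

**Theorem VI.1 (DoF region of hierarchical cognitive networks).** For every hierarchical network, all cross gains, and all generic intended gains,
$$\mathcal D(H)=\mathcal D^*(H).$$
In particular, the DoF region is a polytope with rational vertices.

**Remark VI.2.** The sum bounds are contained in Theorem IV.1. Summing $d_i\le r_i$ over $U(k)$ gives $d(U(k))\le p_k$. If $J\cap U(k)=\emptyset$, every aligned configuration satisfies
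$$p_k\le\sum_{j\in J}q_j+\dim\Big(E_k\cap\bigcap_{j\in J}\ker H_j\Big).\tag{18}$$
For fully generic $H$, the last dimension is $(M_k-\sum_{j\in J}N_j)^+$. Using $q_j\le N_j-d_j$ gives (3).

**Remark VI.3.** The region can be computed. Aligned configurations are the subrepresentations of a quiver whose arrows are the inclusions $E_i\to E_k$, $i\in\mathrm{ch}(k)$, and the maps $H_j:E_k\to\mathbb C^{N_j}$, $k\in F(j)$. For fully generic $H$ this representation is general. Schofield's algorithm [26] then lists the possible dimension vectors from the antenna numbers alone.

## VII. Explicit DoF results

Throughout this section, $H$ is fully generic.

**Corollary VII.1 (Equal receivers).** Suppose that every receiver has $N$ antennas and that $N$ divides every $M_k$. Then $\mathcal D(H)$ consists of the $d\in[0,N]^K$ such that
$$d(U(k))+d(J)\le M_k\qquad\text{whenever } J\cap U(k)=\emptyset\text{ and }N|J|\le M_k.\tag{19}$$

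*Proof.* Necessity follows from (3). For sufficiency, we construct a random aligned configuration with $\mathbb E\,r_k=d_k$ and $\mathbb E\,q_k=N-d_k$.

Let $\theta$ be uniform on $[0,N]$, and let $\mathcal N=\{j:d_j>\theta\}$. Put $Q_j=0$ for $j\in\mathcal N$ and $Q_j=\mathbb C^N$ otherwise. Then $\mathbb E\,q_j=N-d_j$. Define
$$\bar V_k=\{x\in E_k:H_jx=0\text{ for all }j\in\mathcal N\setminus U(k)\}.$$
These spaces satisfy (1), and
$$\dim\bar V_k=M_k-N\min\{M_k/N,\ |\mathcal N\setminus U(k)|\}.$$
The mean of the subtracted term is the largest $d(J)$ over the sets $J$ allowed in (19). Hence $\mathbb E\dim\bar V_k\ge d(U(k))$.

Now work upward from the leaves. Using an independent biased coin, set $V_k$ equal to either $\bar V_k$ or $\bigoplus_{i\in\mathrm{ch}(k)}V_i$. By induction, the second choice has mean dimension $d(U(k))-d_k$. The bias can therefore be chosen so that $\mathbb E\,p_k=d(U(k))$. The resulting configuration is aligned, and $\mathbb E\,r_k=d_k$. ∎

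**Corollary VII.2 (The $K$-user cognitive channel).** With single-antenna nodes and cumulative message sharing, $\mathcal D(H)$ consists of the $d\in[0,1]^K$ such that, for every $m=1,\dots,\lfloor K/2\rfloor$,
$$(d_{K-m+1}+\dots+d_K)+(\text{sum of the }m\text{ largest of }d_1,\dots,d_{K-m})\le m.\tag{20}$$
With primary message sharing, the region is given by $d_i+d_j\le1$ for $i\ne j$, exactly as without cognition.

*Proof.* Apply Corollary VII.1. Under cumulative sharing, the constraints with $m>K/2$ say that $\sum_kd_k\le m$. They are redundant, because (20) with $m=\lfloor K/2\rfloor$ already gives $\sum_kd_k\le\lceil K/2\rceil$. Under primary sharing, the leaves give the pairwise bounds, and the root adds no further constraint. ∎

The next result needs no divisibility assumption. It shows that in a large network, cumulative cognition does not improve the equal-rate point.

**Corollary VII.3 (Symmetric DoF).** Consider cumulative message sharing with $M_T$ antennas per transmitter and $N$ per receiver. Suppose that for some $1\le m<K$, the numbers $x=mM_T$ and $\ell=K-m$ satisfy
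$$x^2+\ell N^2\le\ell xN.\tag{21}$$
This holds for all sufficiently large $K$. Then the largest DoF that all users can achieve simultaneously is $M_TN/(M_T+N)$, a value known to be achievable without cognition [27].

*Proof.* For achievability, give weight $N/(M_T+N)$ to the configuration of full spaces and the remaining weight to the zero configuration.

For the converse, take an aligned configuration, put $p=p_{\ell+1}$, and let $\bar q$ be the average of $q_1,\dots,q_\ell$. The $\ell$-tuples of $N\times x$ matrices that admit subspaces of these dimensions form a variety defined over $\mathbb Q$. Its dimension is at most
$$p(x-p)+\sum_{j\le\ell}q_j(N-q_j)+\ell Nx-p\sum_{j\le\ell}(N-q_j).$$
It contains a fully generic point, so it has dimension $\ell Nx$. Put $\xi=p/x$ and $\eta=\bar q/N$. By concavity of $q(N-q)$,
$$x^2\xi(1-\xi)+\ell N^2\eta(1-\eta)\ge\ell xN\,\xi(1-\eta).$$
If $\xi>\eta$, the left side is strictly less than $(x^2+\ell N^2)\,\xi(1-\eta)$, contradicting (21).

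Hence $p/x\le\bar q/N$ throughout $\Pi(H)$. A common DoF value $d$ must therefore satisfy $md/x\le(N-d)/N$, which is the claimed bound. ∎

## VIII. Examples

Both examples use cumulative message sharing and fully generic gains.

### A. Example I: alignment beats time sharing of full-rate streams

Take $K=2m+1$ single-antenna users, with $m\ge2$. By (20), the point
$$d_1=\dots=d_{m+1}=1-\frac1m,\qquad d_{m+2}=1,\qquad d_{m+3}=\dots=d_K=0$$
is achievable. User $m+2$ obtains its interference-free DoF, while each of the $m+1$ earlier users gives up only $1/m$.

Without cognition, $d_{m+2}=1$ forces all other users to zero. Time sharing among schemes that give each user zero or one stream is also insufficient. In any such scheme with $d_{m+2}=1$, (20) allows at most $m-1$ of the earlier users to be active. Their common DoF is then at most $(m-1)/(m+1)$.

For $K=5$, the three earlier users get $0$ without cognition, $1/3$ by such time sharing, and $1/2$ with the scheme of Section V.

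### B. Example II: the sum bounds are not tight

Take $K=4$. Users 1, 2 and 3 have two antennas at each end, and user 4 has three. The point $(1,1,1,2)$ satisfies $d_k\le N_k$ and every bound in (3).

On the three-dimensional space $E_4$, the kernels of $H_1,H_2,H_3$ are three independent lines. A subspace $V_4$ contains at most $p_4$ of them, so $q_1+q_2+q_3\ge3p_4-p_4=2p_4$. Theorem IV.1 now gives
$$d_1+d_2+d_3+2d_4\le6,$$
which excludes $(1,1,1,2)$. The bound is met at $(1,1,1,3/2)$ by giving equal weight to the full and zero configurations.

## IX. Conclusion

We determined the DoF region of hierarchical cognitive networks with arbitrary numbers of users and antennas, arbitrary cross gains and generic intended gains. Any code induces nested estimation errors that can do no better than aligned subspaces. Conversely, every mixture of aligned subspaces can be realized on a constant channel by alignment and precoding.

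The results are first order in $\log P$. They do not cover link strengths that grow with different powers of $P$, and the inner bound does not cover exceptional intended gains. Message sets that overlap without being nested, as with a cognitive relay, also remain open.

## Appendix

### A. Proof of Lemma V.2

We first show that a vertex belongs to only one configuration. Suppose that $(V,Q)$ and $(V',Q')$ both give the vertex. Their sum and their intersection are aligned, and the dimension vectors of these two average to the vertex. Both must therefore equal the vertex, which forces $(V,Q)=(V',Q')$.

Fix $k$. Choose an $r_k\times M$ matrix $B^\sharp$, supported on the columns $T_k$, such that
$$B^\sharp B_k=I,\qquad B^\sharp V_i=0\quad\text{for }i\in\mathrm{ch}(k).$$
Let $\mathbb L$ be the countable field generated by $\mathbb K$ and the entries of $H$ and $B^\sharp$. Choose $\Xi\in\mathbb C^{N_k\times r_k}$ with entries algebraically independent over $\mathbb L$. Define $H'$ by
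$$H_k'=H_k+\Xi B^\sharp,\qquad H_j'=H_j\quad(j\ne k).$$

Only intended gains have changed, and they are still algebraically independent over the field of cross gains. Indeed, a polynomial relation among them would hold identically in $\Xi$, and hence also at $\Xi=0$.

There is therefore an isomorphism between the fields generated by $H$ and by $H'$ that sends $H$ to $H'$. Both fields are finitely generated, so it extends to a field automorphism $\sigma$ of $\mathbb C$. Applied entrywise, $\sigma$ gives a dimension-preserving bijection between the aligned configurations of $H$ and those of $H'$. Thus $\sigma(V,Q)$ is the only configuration of $H'$ with the given dimensions.

If $k\notin U(i)$, then $i$ is a strict descendant of $k$ or is incomparable with $k$. In both cases $B^\sharp V_i=0$, so $H_k'$ and $H_k$ agree on $V_i$. Hence $(V,Q)$ is itself aligned for $H'$, and $\sigma(V,Q)=(V,Q)$.

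Echelon bases are unique, so $\sigma$ fixes every entry of every $B_i$ and $C_j$. In (12) we have $H_j'b=H_jb$, so applying $\sigma$ shows that it also fixes every $\gamma_{j,b}$. Thus $\sigma$ fixes $\mathbb K$ pointwise, while
$$\sigma(H_kB_k)=H_kB_k+\Xi.$$
The entries on the right are algebraically independent over $\mathbb K$. The entries of $H_kB_k$ are therefore algebraically independent over $\mathbb K$ as well. ∎

### B. Proof of Lemma V.3

*General position.* Fix $k$ and $t$, and abbreviate $N=N_k$ and $\mathbb K=\mathbb K_t$. Write $\Psi_{k,t}=[\,C_0\ \ \Psi_0\,]$, with $f$ columns in all. The matrix $C_0=C_{k,t}$ has $q$ independent columns with entries in $\mathbb K$. By Lemma V.2 and the choice of dummy columns, the entries of $\Psi_0$ are algebraically independent over $\mathbb K$.

We claim that $\Psi_{k,t}$ maps any $h\le N$ linearly independent vectors of $\mathbb K^f$ to vectors that are linearly independent over $\mathbb C$. The relevant minors are polynomials over $\mathbb K$ in the entries of $\Psi_0$, so it suffices to find one value of $\Psi_0$ for which the claim holds.

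Let $\mathcal W$ be the span of the given vectors, and let $\mathcal W_0=\mathcal W\cap(\mathbb K^q\times0)$. The map $C_0$ is injective on $\mathcal W_0$. Since $h\le N$, we can map a complement of $\mathcal W_0$ in $\mathcal W$ injectively into a complement of $C_0\mathcal W_0$ in $\mathbb K^N$. Extending this map to $\mathbb K^f$, with $C_0$ on $\mathbb K^q\times0$, gives the required value of $\Psi_0$.

The claim has two consequences. First, $\Psi_{k,t}$ is injective on $\mathbb K^f$. Second, if $S\subseteq\mathbb C^N$ has dimension $h<N$, then
$$\{z\in\mathbb K^f:\Psi_{k,t}z\in S\}$$
has dimension at most $h$ over $\mathbb K$. Its elements are thus determined by at most $h$ of their entries.

*Union bound.* Choose the multipliers independently and uniformly on the unit disc. For the arrays in the lemma, the vectors $\Psi_{k,t}z_{\nu,t}$ lie in a finite set that does not depend on $g$. Hence their span $S$ has a bounded number of possible values. By injectivity, $h=\dim S\ge1$ for a nonzero array.

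For a given $S$, the number of arrays is at most $D^{(1+2\varepsilon)gLh}$. For $h<N$ this follows from the second consequence above, applied to each of the $gL$ pairs $(\nu,t)$. For $h=N$ it holds because an array has exactly $gLN$ entries.

For one such array, select $h$ linearly independent vectors $\Psi_{k,t}z_{\nu,t}$, and condition on the multipliers of all the others. The smallest singular value of the selected family is bounded below independently of $g$. Therefore
$$\Pr\{\|\psi_k(z)\|\le g\}\le c_2\,(g/\Theta)^{2h},$$
with $c_2$ independent of $g$. Since $\Theta^2=D^{(1+3\varepsilon)gL}$, the total failure probability over all receivers and arrays is at most a constant times
$$\sum_{h=1}^{\max_kN_k}\big(g^2D^{-\varepsilon gL}\big)^h.$$
This tends to zero, so suitable multipliers exist for all large $g$. ∎
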